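# The price of not knowing the innovation law in time-varying autoregression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the $\beta$-Hölder coefficient function of a time-varying AR($p$) process when both $\beta$ and the innovation law are unknown. If the law were known, the minimax rate would be determined by its Hellinger modulus $\omega$. We construct one estimator that, for $\beta\le1$, attains this rate for every light-tailed law whose modulus has power-type growth. No symmetry, one-sidedness or shape constraint is needed, and no logarithm is lost. The threshold $\beta=1$ is sharp. If $\omega^2(t)\asymp t^\alpha$ with $\alpha<2$ and $\beta>1$, not knowing the law costs a power of the sample size. For $1/2<\alpha<2$ we find the exact minimax rate, and the same estimator attains it. For one-sided innovations the estimator is optimal for every $\beta$, which solves the adaptation problem posed by Gruber and Jirak.

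## 1. Introduction

We observe $X_1,\dots,X_N$ from
$$X_k=\theta(k/N)^\top \mathbf X_{k-1}+\varepsilon_k,\qquad \mathbf X_{k-1}=(X_{k-1},\dots,X_{k-p})^\top ,$$
where the $\varepsilon_k$ are i.i.d. with law $F$. Irregularities of $F$ allow $\theta$ to be estimated faster than by least squares. We ask how much of this gain survives when $F$ is unknown.

**Previous results.** Gruber and Jirak [9] treat $p=1$, $\theta\ge0$ and nonnegative innovations with $F([0,t])\sim ct^\alpha$. They obtain the pointwise rate $N^{-\beta/(\alpha\beta+1)}$, which is minimax for $\alpha<2$. Their estimator needs $\alpha$ and $\beta$, and they leave adaptation open. The regular rate is $N^{-\beta/(2\beta+1)}$ [15]. For stationary autoregression, an unknown law with finite Fisher information costs nothing asymptotically [13], and positive innovations allow the rate $N^{-1/\alpha}$ [7, 8].

More is known for independent data.

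- Jirak, Meister and Reiß [12] adapt to $\alpha$ and $\beta$ in regression with errors known to be one-sided, under a second-order tail condition. Hall and Van Keilegom [11] asked for methods that adapt to the type of error.
- $\rho$-estimators [2, 3] give global Hellinger bounds in regression with an unknown error density. These bounds include the cost of approximating that density.
- Compton and Valiant [5] (location) and Compton and Schramm [4] (linear regression) attain the known-law rate, up to logarithms, for mixtures of symmetric log-concave densities.
- Wang and Gao [17] remove the logarithms in the location problem for symmetric unimodal densities with monotone hazard rate.
- By [5], adaptation over all symmetric unimodal densities is impossible in the location problem.

**What is new.** We show that shape constraints are unnecessary exactly when $\beta\le1$, and we determine the cost of dropping them when $\beta>1$. To our knowledge, neither this threshold nor the resulting minimax rate was known, even for independent data.

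The threshold has a simple explanation. Using the innovation density at resolution $s$ requires learning about $1/s$ numbers, while describing $\theta$ to accuracy $s$ requires about $s^{-1/\beta}$. The density is the cheaper object exactly when $\beta\le1$.

## 2. Results

Fix integers $p,r\ge1$ and constants $L>0$, $\rho\in(0,1)$, $A\ge2$. For $0<\beta\le r$, let $\Theta_\beta$ be the set of $\theta:[0,1]\to\mathbb R^p$ such that:

- the derivatives of order at most $\lceil\beta\rceil-1$ are bounded by $L$, and the highest of them is Hölder with exponent $\beta-\lceil\beta\rceil+1$ and constant $L$;
- the companion matrix of each $\theta(u)$ has spectral radius at most $\rho$.

The initial state is independent of the innovations and satisfies $E|\mathbf X_0|\le A$. Our lower bounds use $\mathbf X_0=0$. Constants $c,C$ depend only on $p,r,L,\rho,A,\alpha,\beta$, and $N$ is large.

An estimator *attains* $\delta_N$ on a class if $\sup P(\|\hat\theta-\theta\|_\infty>C\delta_N)\to0$. We call $\delta_N$ a *lower bound* if $\liminf_N\inf_{\tilde\theta}\sup P(\|\tilde\theta-\theta\|_\infty\ge c\delta_N)>0$. A lower bound that is attained is the *minimax rate*. Estimators may be randomized.

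Write $\sigma_tg=g(\cdot-t)$ and $H(g,g')=\|\sqrt g-\sqrt{g'}\|_2$. If $F$ has a density $f$, its *Hellinger modulus* is the continuous function
$$\omega(t)=H(f,\sigma_tf).$$
We use the following conditions. Each becomes weaker as $A$ increases.

- **(B)** $E|\varepsilon|\le A$, and $F(I)\le1-1/A$ for every interval $I$ of length $1/A$.
- **(R)** $F$ has a density, and $\omega(s)\le A(s/t)^{1/A}\omega(t)$ for $0<s\le t\le1$.
- **(T)** $Ee^{|\varepsilon|/A}\le A$.
- **(E$_\alpha$)** For some $x_0$, $F$ is carried by $[x_0,\infty)$ and $F([x_0,x_0+t])\ge t^\alpha/A$ for $0<t\le1/A$; or the mirror image of this holds.
- **(L)** For each $0<t\le1/A$, some interval $I\subset[-A,A]$ satisfies $|\sqrt{F(I-t)}-\sqrt{F(I)}|\ge\omega(t)/A$.

Under (B) and (R), subadditivity of $\omega$ and the bound $\omega(8A)\ge c$ give
$$\omega(y)\le C(1+|y|/s)\,\omega(s),\qquad \omega(s)\ge cs\qquad(y\in\mathbb R,\ 0<s\le1).\tag{1}$$
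Let $\Delta_N$ be the smallest positive solution of
$$N\Delta^{1/\beta}\omega^2(\Delta)=\log N,$$
and put $\bar\Delta_N=(\log N/N)^{\beta/(2\beta+1)}$. Then $N^{-\beta}\le\Delta_N\le C\bar\Delta_N$.

**Theorem 1 (known law).** If $F$ is known, satisfies (B) and (R), and has $E\varepsilon^2\le A$, then the minimax rate on $\Theta_\beta$ is $\Delta_N$.

**Theorem 2 (unknown law and smoothness).** There is an estimator $\hat\theta$, depending only on $p$ and $r$, with the following properties. They hold on $\Theta_\beta$ for every $\beta\in(0,r]$, uniformly over laws satisfying (B) and the stated conditions.

(a) With no further condition, it attains $\bar\Delta_N$.

(b) Under (E$_\alpha$) with $0\le\alpha\le2$, it attains $(\log N/N)^{\beta/(\alpha\beta+1)}$.

(c) Under (R) and (L), it attains $\Delta_N$.

(d) Under (R), let $s=s_N\in(0,1]$ satisfy $P(|\varepsilon|>ANs\,\omega^2(s))\le N^{-2}$. Then it attains
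$$\max\Big\{\Delta_N,\ \Big(\frac{s^2\log N}{N\omega^2(s)}\Big)^{\beta/(2\beta+1)}\Big\}.$$

(e) **Under (R) and (T), it attains $\Delta_N$ for every $\beta\le1$.**

The model of [9] satisfies (B) and (E$_\alpha$), so (a) and (b) solve the adaptation problem posed there, for every order $p$. For $0<\alpha<2$, Theorem 1 applied to the Gamma($\alpha$) law, which has $\omega^2(t)\asymp t^\alpha$, shows that (b) is optimal, including the logarithm.

Part (c) covers singularities at unknown interior points. For example, suppose $\omega^2(t)\le Ct^\alpha$ and $f(x_0+y)=(a_\pm+o(1))|y|^{\alpha-1}$ as $y\to0\pm$, with $a_+\ne a_-$. Then (R) holds, and (L) holds with $I=[x_0,x_0+t]$.

Part (d) with $s=N^{-1/3}$ covers laws satisfying (T) with $\omega^2(t)\asymp t^2\log(e/t)$, such as Gamma(2) and the triangular law. It gives their optimal rate $N^{-\beta/(2\beta+1)}$ for every $\beta$.

For $0<\alpha<2$, let $\mathcal F_\alpha$ be the class of densities on $[-A,A]$ with
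$$t^\alpha/A\le\omega^2(t)\le At^\alpha\qquad(0<t\le1),$$
where $A\ge A_0(\alpha)$. These laws satisfy (B), (R) and (T) with a larger constant. Each has the known-law rate $(\log N/N)^{\beta/(\alpha\beta+1)}$.

**Theorem 3 (phase transition).** Consider the class $\Theta_\beta\times\mathcal F_\alpha$.

(a) If $\beta\le1$, the minimax rate is $(\log N/N)^{\beta/(\alpha\beta+1)}$.

(b) If $\beta>1$ and $1/2<\alpha<2$, the minimax rate is
$$\Big(\frac{\log N}{N^{3/(1+\alpha)}}\Big)^{\beta/(2\beta+1)}.$$

(c) If $\beta>1$ and $\alpha\le1/2$, then $(N\log N)^{-2\beta/((1+2\alpha)\beta+1)}$ is a lower bound.

The estimator of Theorem 2 attains the rates in (a) and (b). The lower bounds hold even if $f$ is known to be symmetric.

The rates in (b) and (c) are polynomially slower than the known-law rate. For $\alpha=1$ and $\beta=2$, the exponent is $2/3$ with a known law and $3/5$ with an unknown law. The regular exponent is $2/5$.

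**Theorem 4 (constant coefficients).** Let $\theta\in\Theta_\beta$ be known to be constant, and let $f\in\mathcal F_\alpha$ with $1/2<\alpha<2$. If $f$ is known, $(\log N/N)^{1/\alpha}$ is attained. If $f$ is unknown, $N^{-3/(2+2\alpha)}$ is a lower bound, and it is attained up to a factor $\sqrt{\log N}$.

Thus the classical adaptivity of autoregression [13] fails by a power of $N$ on these classes.

The exact rate in Theorem 3(c) remains open. We also make no claim of computational efficiency.

## 3. The estimator

The estimator learns a list of candidate densities on one part of the sample and turns them into score functions. It then rejects a local polynomial if its residuals have different distributions in two regions of the design.

Several ingredients are borrowed. Comparing two design regions is the idea of [4]. Smoothing by added noise appears in [10, 16]. We use Bayes predictive densities as in [18], bounded Hellinger tests in the spirit of [2, 3], exponential bounds in the spirit of [6], and a selection rule of Lepski type [14]. The main new device is a test that tolerates approximation bias for *every* law and *every* score (Proposition 7(i)). Because of it, we never have to select a density from the list.

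**Candidate densities.** Let $\ell_s(x)=e^{-|x|/s}/(2s)$. Let $\mathcal S=\{1,\frac12,\frac14,\dots,s_0\}$, where $s_0$ is the largest power of $\frac12$ not exceeding $N^{-r-1}$. Draw independent variables $\Lambda_k$ with density $\ell_1$, and an independent $U$ uniform on $[0,1]$.

To estimate at $u\ge1/2$, use the training period $\mathcal T=(p,N/4]$. For $u<1/2$, use $\mathcal T=(3N/4,N]$. Carry out the following construction for all $s\in\mathcal S$ and $D,M,R\in\{1,\dots,N^2\}$.

A *model* is a pair $\mathfrak m=(\vartheta,g)$ of the following form.

- On each of $M$ equal subintervals of $[0,1]$, $\vartheta$ is an $\mathbb R^p$-valued polynomial of degree less than $r$, with coefficients in $N^{-r-2}\mathbb Z\cap[-N,N]$.
- $g$ is $\ell_s$ convolved with the histogram that gives $[is,(i+1)s)$ the mass $n_i^2/\sum_jn_j^2$. The $n_i$ are nonnegative integers, not all zero. They vanish unless $-D\le i<D$, and $\sum_{i\in\mathbb Z}|n_{i+1}-n_i|\le8D$.

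Counting increments gives at most $2^{8D}3^{2D+1}$ choices of $g$. Hence
$$\log\#\{\text{models}\}\le C(D+M\log N).\tag{2}$$
Call $k\in\mathcal T$ *retained* if $|\mathbf X_{k-1}|\le R+U$. Put $Y_k=X_k+s\Lambda_k$ and $g_k^{\mathfrak m}=g(\cdot-\vartheta(k/N)^\top\mathbf X_{k-1})$. Define
$$q_k=\frac{\sum_{\mathfrak m}g_k^{\mathfrak m}\prod_{j<k}g_j^{\mathfrak m}(Y_j)}{\sum_{\mathfrak m}\prod_{j<k}g_j^{\mathfrak m}(Y_j)},\qquad k\in\mathcal T,$$
where the products run over retained $j$. The *list* consists of all these $q_k$. It has at most $N^8$ members, each with a $1/s_0$-Lipschitz logarithm.

**Scores.** The *dictionary* $\Psi$ consists of the functions
$$\psi=\lambda\,\sigma_a(\phi*\ell_s),\qquad|\lambda|\le\tfrac12,\quad|a|\le N^3,\quad s\in\mathcal S.$$
Here $\phi$ is either the indicator of an interval with endpoints in $[-N,N]\cup\{\pm\infty\}$, or
$$\phi_{q,T}=\frac{\sigma_Tq-q}{\sigma_Tq+q}=\tanh\Big(\tfrac12\log\frac{\sigma_Tq}{q}\Big),\qquad q\text{ in the list},\quad0\le T\le1.$$
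Every score is bounded by $\frac12$. It is $N^C$-Lipschitz in its argument and in its continuous parameters.

**Tests.** Let $u\in N^{-r}\mathbb Z\cap[0,1]$, and let $h\in[1/N,1/8]$ be dyadic. Define the window and the local regressors by
$$W=\{p<k\le N:|k/N-u|\le h\},\qquad Z_k=(x_k^j\mathbf X_{k-1})_{0\le j<r}\in\mathbb R^{pr},\qquad x_k=\frac{k/N-u}{h}.$$
A *group of level* $R\in\{1,\dots,N\}$ is a nonempty set
$$G=\{k\in W:|\mathbf X_{k-1}|\le R,\ a_1\le v^\top Z_k\le a_2\},$$
where $a_1$, $a_2$ and the coordinates of $v$ lie in $N^{-1}\mathbb Z\cap[-N,N]$. Let $z=C_0\log N$, with $C_0=C_0(p,r)$ from Lemma 6. For $b\in\mathbb R^{pr}$ put
$$\mathsf L_G(\psi,b,x)=\frac1{|G|}\Big(\sum_{k\in G}(\psi-\psi^2)(X_k-b^\top Z_k+x)-z\Big),\qquad \mathsf U_G(\psi,b,x)=-\mathsf L_G(-\psi,b,x).$$
For $\eta\in[0,1]$, call $b$ *$\eta$-feasible* if $|b|\le N$ and
$$\min_{|x|\le R\eta}\mathsf L_G(\psi,b,x)\le\max_{|x|\le R\eta}\mathsf U_{G'}(\psi,b,x)\tag{3}$$
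for all $\psi\in\Psi$, all $R$, and all groups $G,G'$ of level $R$. Let $\mathcal C(u,h,\eta)\subset\mathbb R^p$ be the set of $j=0$ blocks of feasible vectors. It is compact and increases with $\eta$.

**Selection.** For $\gamma\in(\log N)^{-1}\mathbb Z\cap[0,r]$, let
$$\mathcal C_\gamma(u)=\bigcap_{h\le N^{-1/(2r+2)}}\mathcal C(u,h,h^\gamma).$$
These sets decrease with $\gamma$. Let $\hat\theta(u)$ be the lexicographically first point of the last nonempty one, or $0$ if all are empty. Off the grid, use the nearest grid point.

## 4. From separation to accuracy

Assume (B) in this section and the next. Write $\bar g(x)=Eg(\varepsilon+x)$ and
$$d_k(b)=\theta(k/N)^\top\mathbf X_{k-1}-b^\top Z_k.$$
The residual at time $k$ is $\varepsilon_k+d_k(b)$, and $d_k(b)$ is determined by the past.

**Lemma 5 (design).** There are constants $R,c_1,C_1$ such that the following hold with probability tending to one.

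(i) At least half of each training period has $|\mathbf X_{k-1}|\le R$.

(ii) For every window with $Nh\ge C_1\log N$, every unit vector $v$ and every interval $I$ of length $c_1$, at least $c_1Nh$ indices $k\in W$ have $|\mathbf X_{k-1}|\le R$ and $v^\top Z_k\notin I$.

*Proof.* By compactness, there is an $m$ such that the $m$th power of every admissible companion matrix has norm at most $1/4$. By uniform continuity, every product of $m$ consecutive companion matrices has norm at most $1/2$ for large $N$. So for some $\varrho<1$,
$$|\mathbf X_k|\le C\sum_{j=0}^k\varrho^{2(k-j)}e_j,\qquad e_0=|\mathbf X_0|,\quad e_j=|\varepsilon_j|.$$

Let $t_j=\#\{i\ge0:e_j>R'\varrho^{-i}\}$ and $R=\lceil CR'/(1-\varrho)\rceil$. Every $k$ with $|\mathbf X_k|>R$ lies in some interval $[j,j+t_j)$. The $t_j$ are independent, and $P(t_j>i)\le A\varrho^i/R'$. Hence $\max_jt_j\le C\log N$ with probability tending to one, and $E\varrho^{-t_j/2}\le1+C/R'$.

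Fix $\epsilon>0$ and take $R'$ large. By Chernoff's bound, $n$ consecutive $t_j$ sum to at most $\epsilon n/2$ with probability $1-e^{-cn}$. The intervals starting before a given block cover at most $C\log N$ of its indices. Thus, simultaneously for all blocks of length $n\ge C\log N$, at most $\epsilon n$ indices have $|\mathbf X_k|>R$. This proves (i).

For (ii), first fix $v$ and $I$. We have $v^\top Z_k=P(x_k)^\top\mathbf X_{k-1}$, where $P$ is the polynomial with coefficient vector $v$. By compactness of the unit sphere, the set $\{x\in[-1,1]:|P(x)|<c\}$ has uniformly small length when $c$ is small. It consists of at most $r$ intervals. So $|P(x_k)|\ge c$ on at least half of $W$.

Given the past up to time $k-p-1$, the vector $\mathbf X_{k-1}$ is a constant plus a bounded unit triangular matrix times $(\varepsilon_{k-1},\dots,\varepsilon_{k-p})^\top$. For the indices just found, some innovation therefore enters $v^\top Z_k$ with a coefficient of modulus at least $c$. If $I$ is short enough, (B) shows that $v^\top Z_k\notin I$ has conditional probability at least $1/A$.

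Azuma's inequality along one residue class modulo $p$ gives $cNh$ such indices, with probability $1-e^{-cNh}$. Choose $\epsilon$ above so small that half of them have $|\mathbf X_{k-1}|\le R$. For these indices $|Z_k|\le\sqrt rR$. After halving the length of $I$, a net of bounded size makes the conclusion uniform in $v$ and $I$. A union bound over windows finishes the proof. ∎

**Lemma 6 (deviations).** For a suitable $C_0(p,r)$, with probability tending to one,
$$\frac1{|G|}\sum_{k\in G}\overline{(\psi-3\psi^2)}(d_k(b)+x)-\frac{2z}{|G|}\ \le\ \mathsf L_G(\psi,b,x)\ \le\ \frac1{|G|}\sum_{k\in G}\bar\psi(d_k(b)+x)\tag{4}$$
for all windows, all groups, all $\psi\in\Psi$, and all $|b|\le N$, $|x|\le N$.

*Proof.* For $|y|\le\frac12$ we have $e^{y-y^2}\le1+y$ and $e^{-y+y^2}\le1-y+3y^2$. Membership of $k$ in a group is determined by the past. So for fixed parameters and a nonrandom $\psi$, the two inequalities give exponential supermartingales. By Markov's inequality, each side of (4) holds with an extra margin $1/|G|$, except with probability $e^{1-z}$.

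By the Lipschitz bounds, a grid of $N^{C(p,r)}$ parameter values approximates every summand within $N^{-2}$. A union bound therefore proves the lemma for a nonrandom list. The margin also covers any dictionary whose scores are uniformly within $N^{-2}$ of the given ones.

For $u\ge1/2$, condition on the training period and on $(\Lambda,U)$. The list is then nonrandom.

For $u<1/2$, restart the recursion from the zero state at time $k_0=\lfloor2N/3\rfloor$, keeping the same innovations. The list built from the restarted process is independent of all observations in the windows, so the argument applies to it. If $|\mathbf X_{k_0}|\le N$, the two processes differ by at most $e^{-cN}$ during training. Since $U$ is uniform, they have the same retained indices for all $R$, except with probability $N^Ce^{-cN}$. All model log-densities are $1/s_0$-Lipschitz, so the two versions of each $\log q_k$ differ uniformly by at most $N^Ce^{-cN}$. Corresponding scores are thus within $N^{-2}$ of each other. ∎

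We say that $\Psi$ *separates at distance $t$ with strength $\mu$* if some $\psi\in\Psi$, with shift parameter $|a|\le N^2$, satisfies
$$\overline{(\psi-3\psi^2)}(t+x)-\overline{(\psi+3\psi^2)}(y)\ge\mu\qquad\text{for all }|x|,|y|\le\kappa t.\tag{5}$$
Here $\kappa\in(0,\frac14]$ is a small constant used only in the analysis. Necessarily $\mu\le1$.

**Proposition 7.** Work on the events of Lemmas 5 and 6. Suppose that on the window, $\theta$ is within $\eta\le1$ of its Taylor polynomial at $u$ of degree $\lceil\beta\rceil-1$.

(i) $\theta(u)\in\mathcal C(u,h,\eta)$.

(ii) Suppose that $\Psi$ separates with strength $\mu$ at every $t\in[\delta,N^{3/2}]$, and that $Nh\mu\ge C\log N$. Then every point of $\mathcal C(u,h,\eta)$ is within $C(\eta+\delta)$ of $\theta(u)$.

*Proof.* (i) Let $b^*$ be the coefficient vector of the Taylor polynomial in the variable $x_k$, and write $d_k=d_k(b^*)$. On groups of level $R$ we have $|d_k|\le R\eta$. So the biases of one group are admissible shifts for the other. Applying (4) to $\psi$ and to $-\psi$ gives
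$$\min_x\mathsf L_G(\psi,b^*,x)\le\frac1{|G'|}\sum_{l\in G'}\mathsf L_G(\psi,b^*,d_l)\le\frac1{|G||G'|}\sum_{k\in G}\sum_{l\in G'}\bar\psi(d_k+d_l)$$
$$\le\frac1{|G|}\sum_{k\in G}\mathsf U_{G'}(\psi,b^*,d_k)\le\max_x\mathsf U_{G'}(\psi,b^*,x).$$
Hence $b^*$ is feasible.

(ii) Let $|b|\le N$ and $D=|b^*-b|\ge C(\eta+\delta)$. With $v=(b^*-b)/D$ we have $d_k(b)=d_k+Dv^\top Z_k$. Take $R$ from Lemma 5 and put $\epsilon=c_1\kappa/10$.

Round $v$ to the grid and cut the range of $v^\top Z_k$ into short intervals. This covers $\{k\in W:|\mathbf X_{k-1}|\le R\}$ by $C/\epsilon$ groups, on each of which $v^\top Z_k$ is within $\epsilon$ of a center. By Lemma 5(ii), one of them has at least $cNh$ elements. Apply Lemma 5(ii) again, with $I$ centered at the center of this group. We obtain groups $G,G'$, each of size at least $cNh$, whose centers satisfy $c_1/3\le a-a'\le C$.

Put $t=D(a-a')$, which lies in $[\delta,N^{3/2}]$. Since $2R\eta+D\epsilon\le\kappa t$, for $|x|\le R\eta$ the number $d_k(b)+x-Da'$ is within $\kappa t$ of $t$ on $G$, and within $\kappa t$ of $0$ on $G'$. Take $\psi$ from (5) and use the score $\sigma_{Da'}\psi\in\Psi$. By (4), the left side of (3) exceeds the right side by at least
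$$\mu-2z/|G|-2z/|G'|>0.$$
So $b$ is not feasible. ∎

**Corollary 8.** Let $N^{-\beta}\le\delta\le C\bar\Delta_N$ and $N\delta^{1/\beta}\mu\ge c\log N$. Suppose that, with probability tending to one, both dictionaries separate with strength $\mu$ at every $t\in[\delta,N^{3/2}]$. Then $\hat\theta$ attains $\delta$.

*Proof.* Let $\gamma^*$ be the largest grid point not exceeding $\beta-(2r+2)\log(L\vee1)/\log N$. For $1/N\le h\le N^{-1/(2r+2)}$ we have
$$Lh^\beta\le h^{\gamma^*}\le Ch^\beta.$$
By Proposition 7(i), $\theta(u)\in\mathcal C_{\gamma^*}(u)$. Since the sets are nested, $\hat\theta(u)\in\mathcal C_{\gamma^*}(u)$ too.

Choose a dyadic $h\asymp\delta^{1/\beta}$ large enough that $Nh\mu\ge C\log N$. It lies in the permitted range. Proposition 7(ii) gives $|\hat\theta(u)-\theta(u)|\le C\delta$ on the grid. Passing to all $u$ adds at most $LN^{-\beta}$. ∎

## 5. Finding separating scores

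Write $\tilde\varepsilon=\varepsilon+s\Lambda$. Suppose that for all $|x|,|y|\le\kappa t$,
$$E\phi(\tilde\varepsilon+t+x)-E\phi(\tilde\varepsilon+y)\ge\Gamma,\qquad E\phi^2(\tilde\varepsilon+t+x)\le V,\qquad E\phi^2(\tilde\varepsilon+y)\le V,\tag{6}$$
where $0<\Gamma\le6V$. By Jensen's inequality, $\psi=\frac{\Gamma}{12V}\,\phi*\ell_s$ then satisfies (5) with $\mu=\Gamma^2/(24V)$.

For a density $g$ and a function $|\phi|\le1$, put $\|\phi\|_g^2=\int\phi^2g$. The triangle and Cauchy–Schwarz inequalities give
$$\big|\|\phi\|_g-\|\phi\|_{g'}\big|\le H(g,g'),\qquad\Big|\int\phi\,(g-g')\Big|\le H(g,g')\big(\|\phi\|_g+\|\phi\|_{g'}\big).\tag{7}$$

Under (R), the density $f_s=f*\ell_s$ of $\tilde\varepsilon$ satisfies
$$H(f,f_s)\le C\omega(s),\qquad H(\sigma_xf_s,\sigma_yf_s)\le C|x-y|\,\omega(s)/s.\tag{8}$$
The first bound follows from (1) and convexity of $H^2$. For the second, let $f^\pm$ be the density of $\varepsilon\pm s|\Lambda|$. Then $f_s=(f^++f^-)/2$ and $f_s'=(f^--f^+)/(2s)$. Therefore
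$$4\|(\sqrt{f_s})'\|_2^2=\int\frac{f_s'^2}{f_s}\le\frac{H^2(f^+,f^-)}{s^2}\le\frac{C\omega^2(s)}{s^2},$$
again by (1) and convexity.

**Lemma 9 (interval scores).** For a small enough $\kappa$, every dictionary separates at distance $t$ with strength

(i) $c\min(t,1)^2$, for $0<t\le N^{3/2}$;

(ii) $ct^\alpha$, for $N^{-r}\le t\le1/A$, under (E$_\alpha$);

(iii) $c\,\omega^2(t)$, for $N^{-r}\le t\le1/A$, under (R) and (L).

*Proof.* Use $s=s_0$ throughout.

(i) Since $E|\tilde\varepsilon|\le A+1$, there is a $y_0$ with $|y_0|\le C+t$ such that
$$P(y_0-3t/4\le\tilde\varepsilon<y_0-t/4)\ge c\min(t,1).$$
Apply (6) with $\phi=\sigma_{y_0}1_{[0,\infty)}$ and $V=1$.

(ii) The moment bound forces $|x_0|\le C$. For a left edge, take $\phi=1_{(-\infty,x_0+t/2]}$ and $\lambda=-1/6$. By Jensen's inequality, the left side of (5) is at least
$$\tfrac1{12}E\phi(\tilde\varepsilon+y)-\tfrac14E\phi(\tilde\varepsilon+t+x)\ge\tfrac1{24}F([x_0,x_0+t/4])-e^{-N/4}\ge ct^\alpha.$$
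For a right edge, take $\phi=1_{[x_0+t/2,\infty)}$ and $\lambda=1/6$.

(iii) Take $I$ from (L), and put $a_1=\sqrt{F(I-t)}$ and $a_0=\sqrt{F(I)}$. Suppose $a_1>a_0$; the other case is the same with $-1_I$ in place of $1_I$. By (R) and (8), $H(\sigma_xf_s,f)\le\omega(t)/(4A)$ for $|x|\le\kappa t$, if $\kappa$ is small. By (7), the square roots of $P(\tilde\varepsilon+t+x\in I)$ and $P(\tilde\varepsilon+y\in I)$ are within $(a_1-a_0)/4$ of $a_1$ and $a_0$ respectively. So (6) holds with $\Gamma=a_1(a_1-a_0)/2$ and $V=2a_1^2$. ∎

For general laws we use the learned scores. Say that a list *resolves $f$ down to $s_*$* if, for each $s\in\mathcal S$ with $s\ge s_*$, it contains a $q$ such that
$$H(q,\sigma_af_s)\le C\omega(s)\quad\text{for some }|a|\le C.$$

**Lemma 10 (learning).** Assume (R). Let $s_*\in[\Delta_N,1]$ satisfy $P(|\varepsilon|>CNs_*\omega^2(s_*))\le N^{-2}$. With probability tending to one, both lists resolve $f$ down to $s_*$.

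*Proof.* Fix $s\ge s_*$ in $\mathcal S$ and put $\epsilon=\omega(s)$. Take $R$ from Lemma 5, $M=\lceil Cs^{-1/\beta}\rceil$ and $D=\lceil CN\epsilon^2\rceil$, with $C$ large. By (R) and the hypotheses,
$$D+M\log N\le CN\epsilon^2,\qquad F\big([-Ds,Ds)\big)\ge1-N^{-2}.$$
Let $f^\circ$ be $f$ conditioned on this interval, and let $\omega^\circ$ be its modulus. Then $H(f,f^\circ)\le2/N=o(\epsilon)$. We may give the training innovations the density $f^\circ$: under a suitable coupling, this changes the data with probability at most $1/N$.

*A good model exists.* Let $m_i$ be the $f^\circ$-mass of $I_i=[is,(i+1)s)$. By Cauchy–Schwarz,
$$\int_{I_i}\Big(\sqrt{f^\circ}-\sqrt{m_i/s}\Big)^2\le\frac1s\iint_{I_i\times I_i}\Big(\sqrt{f^\circ(x)}-\sqrt{f^\circ(y)}\Big)^2dx\,dy.$$
Summing over $i$, the squared Hellinger distance from $f^\circ$ to its histogram is at most $s^{-1}\int_{-s}^s\omega^\circ(t)^2dt\le C\epsilon^2$. Grouping decreases Hellinger distance, so also
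$$\sum_i(\sqrt{m_{i+1}}-\sqrt{m_i})^2\le\omega^\circ(s)^2\le4\epsilon^2.$$

Put $n_i=\lceil\sqrt{Dm_i}/\epsilon\rceil$. Then
$$\sum_i|n_{i+1}-n_i|\le2\sqrt{D(2D+1)}+2D+1\le8D.$$
The vector $(\epsilon n_i/\sqrt D)_i$ dominates $(\sqrt{m_i})_i$ and is within $\sqrt2\epsilon\le2$ of it in $\ell^2$. So the masses $n_i^2/\sum_jn_j^2$ are at least $m_i/9$, and they are within Hellinger distance $C\epsilon$ of $(m_i)$. Moving mass within a cell changes its convolution with $\ell_s$ by at most a factor $e$. The corresponding model density $g$ therefore satisfies
$$H(g,f_s^\circ)\le C\epsilon,\qquad f_s^\circ\le9e\,g.$$

By Taylor approximation, some admissible $\vartheta$ has $\|\vartheta-\theta\|_\infty\le s/(R+1)$. Let $\mathfrak m=(\vartheta,g)$. The conditional density $\pi_k$ of $Y_k$ given the past is $f^\circ_s$ shifted by $\theta(k/N)^\top\mathbf X_{k-1}$. At retained times, this shift is bounded and differs from the model's shift by at most $s$. Hence $\pi_k\le Cg_k^{\mathfrak m}$ and $H(\pi_k,g_k^{\mathfrak m})\le C\epsilon$, which give
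$$\int\pi_k^2/g_k^{\mathfrak m}\le1+C\epsilon^2.$$

*Some predictive density is good.* The following products over retained $k$ have expectation at most one:
$$\prod_k\frac{\pi_k(Y_k)}{g_k^{\mathfrak m}(Y_k)}\,e^{-C\epsilon^2},\qquad\prod_k\sqrt{\frac{q_k(Y_k)}{\pi_k(Y_k)}}\;e^{H^2(\pi_k,q_k)/2}.$$
Both are at most $N$ with probability $1-2/N$. By telescoping, $\prod_kq_k(Y_k)$ is the average of the model likelihoods. It is therefore at least $\prod_kg_k^{\mathfrak m}(Y_k)/\#\{\text{models}\}$. Together with (2), this gives
$$\sum_kH^2(\pi_k,q_k)\le3\log N+CN\epsilon^2+C(D+M\log N)\le CN\epsilon^2.$$
By Lemma 5(i), at least $cN$ times are retained. One of them has $H(\pi_k,q_k)\le C\epsilon$. Finally take a union bound over the $O(\log N)$ values of $s$. ∎

**Lemma 11 (learned scores).** Assume (R), and suppose the list resolves $f$ down to $s_*\in[N^{-r},1]$. For a small enough $\kappa$, $\Psi$ separates at every $t\in(0,N^{3/2}]$ with strength
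$$c\,\omega^2(s_*)\min(1,t/s_*)^2.$$

*Proof.* Let $K$ be a large constant. If $\max(t,s_*)\ge1/(4K)$, use Lemma 9(i). Otherwise let $T=jt$ be the least integer multiple of $t$ with $T\ge2Ks_*$. Then $T\le2Ks_*+t\le1$.

Choose a dyadic $s\in(T/(2K),T/K]$. By (R), $\omega(s)\le AK^{-1/A}\omega(T)$. Since $s\ge s_*$, a bounded translate $q$ of a list member satisfies $H(q,f_s)\le C\omega(s)$. By (8), for large $K$,
$$\tfrac12\omega(T)\le H(q,\sigma_Tq)\le2\omega(T).$$
Let $\phi=\phi_{q,T}$. Then
$$\int\phi\,(\sigma_Tq-q)=\|\phi\|_q^2+\|\phi\|_{\sigma_Tq}^2=\int\frac{(\sigma_Tq-q)^2}{\sigma_Tq+q}\in\big[\tfrac14\omega^2(T),\,8\omega^2(T)\big].$$
By (1) and (7), $\|\phi\|_{\sigma_xf_s}\le C\omega(T)$ for $|x|\le2T$, with $C$ independent of $K$. Put $m(x)=E\phi(\tilde\varepsilon+x)$. By (7), for large $K$,
$$m(T)-m(0)\ge\tfrac14\omega^2(T)-C\omega(s)\omega(T)\ge\tfrac18\omega^2(T).$$
So some integer $0\le i<j$ has
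$$m((i+1)t)-m(it)\ge\frac t{8T}\,\omega^2(T).$$

By (7) and (8), $m$ is Lipschitz on $[-2T,2T]$ with constant $C\omega(s)\omega(T)/s\le CK\omega^2(T)/T$. For $\kappa\le c/K$, the function $\phi(\cdot+it)$ therefore satisfies (6) with $\Gamma=t\omega^2(T)/(16T)$ and $V=C\omega^2(T)$. The resulting strength is $c(t/T)^2\omega^2(T)$. It remains to note that $\omega(T)\ge\omega(s_*)/A$ and $t/T\ge c\min(1,t/s_*)$. ∎

### Proofs of the upper bounds

**Theorem 2(a)–(c).** Apply Corollary 8 with the stated rate as $\delta$. By Lemma 9, we may take $\mu=c\delta^2$, $c\delta^\alpha$ and $c\,\omega^2(\delta)$ respectively. Distances $t\ge1/A$ are covered by Lemma 9(i).

**Theorem 2(d).** Let $\delta$ be the stated maximum. By (1), $\delta\le C\bar\Delta_N$. By (R), $s_*=\max(s,\Delta_N)$ satisfies the hypothesis of Lemma 10. Lemma 11 gives separation at all $t\in[\delta,N^{3/2}]$ with strength $\mu=c\,\omega^2(s_*)\min(1,\delta/s_*)^2$.

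If $\delta\ge s_*$, then $N\delta^{1/\beta}\mu\ge cN\Delta_N^{1/\beta}\omega^2(\Delta_N)=c\log N$. If $\delta<s_*$, then $s_*=s$ and $N\delta^{1/\beta}\mu=cN\delta^{2+1/\beta}\omega^2(s)/s^2\ge c\log N$. In both cases Corollary 8 applies.

**Theorem 2(e).** For $\beta\le1$ we have $N\Delta_N\omega^2(\Delta_N)=\Delta_N^{1-1/\beta}\log N\ge\log N$. By (T), $P(|\varepsilon|>3A\log N)\le AN^{-3}$. So (d) applies with $s=\Delta_N$ and with $3A$ in place of $A$. Both terms of the maximum equal $\Delta_N$.

**Theorem 1.** Add the known densities $f_s$, $s\in\mathcal S$, to the list. Apply Lemma 11 and Corollary 8 with $s_*=\delta=\Delta_N$.

**Theorem 3.** For (a), use Theorem 2(e). For (b), use Theorem 2(d) with $s=N^{-1/(1+\alpha)}$ and a larger $A$. Then $N\omega^2(s)/s^2\asymp N^{3/(1+\alpha)}$. The second term of the maximum dominates for $\beta>1$, because
$$(1+\alpha)(2+1/\beta)-3(\alpha+1/\beta)=(2-\alpha)(1-1/\beta)>0.$$

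**Theorem 4.** Take $r=\beta=2$ and output a point of $\mathcal C(1,\frac18,0)$. Proposition 7 applies with $\eta=0$. For unknown $f$, Lemmas 10 and 11 with $s_*=N^{-1/(1+\alpha)}$ give $N\mu\ge c\delta^2N^{3/(1+\alpha)}$ for $\delta\le s_*$. So $\delta=C\sqrt{\log N}\,N^{-3/(2+2\alpha)}$ suffices. For known $f$, add the $f_s$ to the list and take $s_*=\delta=C(\log N/N)^{1/\alpha}$. ∎

## 6. Lower bounds

We use coefficient functions whose only nonzero coordinate is the first. Fix $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1=\varphi(1/2)$. For a block length $n$, put
$$h=n/N,\qquad\tau_n=c_0h^\beta,\qquad\varphi_m(u)=\varphi(u/h-m)\quad(0\le m<\lfloor1/h\rfloor).$$
For small $c_0$, all sums $\tau_n\sum_m\nu_m\varphi_m$ with $\nu_m\in\{0,1\}$ belong to $\Theta_\beta$.

### 6.1 Known law

Take $n=\lfloor aN\Delta_N^{1/\beta}\rfloor$ with $a$ small. Then $n\to\infty$ and $c\Delta_N\le\tau_n\le\Delta_N$. Put $\epsilon=\omega(\Delta_N)$, which tends to zero. The coefficient vanishes at the first index of each block. Hence the blocks are independent experiments for the bits $\nu_m$.

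By (1), $\frac12\omega^2(\vartheta x)\le C_2\epsilon^2(1+x^2)$ for $|\vartheta|\le\Delta_N$. Also $\int y^2\sqrt{f\,\sigma_{\vartheta x}f}\,dy\le C+\vartheta^2x^2$. With $v(x)=(1-4C_2\epsilon^2x^2)_+$, these bounds give, for large $N$,
$$\int v\,\sqrt{f\,\sigma_{\vartheta x}f}\ \ge\ (1-C_3\epsilon^2-2C_2\epsilon^2x^2)_+\ \ge\ (1-C_3\epsilon^2)\,v(x).$$
Integrate backwards through a block, using $v\le1=v(0)$. The Hellinger affinity between the two possible laws of the block is at least $(1-C_3\epsilon^2)^n\ge N^{-2C_3a}$.

Under the uniform prior, the Bayes error for each bit is at least a quarter of the squared affinity. There are at least $N^{1/(2\beta+2)}$ blocks. For small $a$, the probability of recovering all bits is therefore at most
$$\big(1-\tfrac14N^{-4C_3a}\big)^{N^{1/(2\beta+2)}}\to0.$$
An estimator with error below $\tau_n/2$ recovers all bits. This completes the proof of Theorem 1. Applied to any one of the symmetric densities constructed next, it also completes Theorem 3(a). ∎

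### 6.2 Unknown law

We place a prior on rough densities and bound the information in the *mixture* experiment. Randomizing fine features of the density is also the idea behind the impossibility result of [5]. Here we randomize at all scales, and use symmetry to turn the mixture score into a martingale.

**Step 1: rough densities.** Let $f_{\rm base}$ be an even density that equals $1/5$ on $[-2,2]$, with $\sqrt{f_{\rm base}}\in C_c^\infty$. Take $w\in C_c^\infty(0,1)$ with $\int w=0$ and $\int w^2=1$. For a large integer $B$ and signs $\xi_{jl}=\pm1$, put
$$g_j(x)=\sum_{l=0}^{B^j-1}\xi_{jl}\,w(B^j|x|-l),\qquad f_\xi=f_{\rm base}+a_0\sum_{j\ge0}B^{-j\alpha/2}g_j.$$
Let $f_\xi^J$ be the same expression with the sum restricted to $j\le J$. For small $a_0$, all these functions are even densities with values in $[\frac1{10},\frac3{10}]$ on $[-2,2]$.

We check that $f_\xi\in\mathcal F_\alpha$ for every $\xi$. Since $\sum_jB^{-j\alpha/2}\min(1,B^jt)\le Ct^{\alpha/2}$, both $f_\xi$ and $\sqrt{f_\xi}$ are $\alpha/2$-Hölder. Hence $\omega(t)\le Ct^{\alpha/2}$.

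For the reverse bound, note that $\langle g_j,g_j\rangle=2$. Because $\int w=0$, we also have $|\langle g_i,g_j\rangle|\le C_wB^{-|i-j|}$, where $C_w$ depends only on $w$. As $\alpha<2$, a large $B$ gives $\langle f_\xi,g_j\rangle\ge a_0B^{-j\alpha/2}$. The primitive $G_j$ of $g_j$ is bounded by $CB^{-j}$, and $\|\sigma_tf_\xi-f_\xi\|_1\le2\omega(t)$. Thus
$$CB^{-j}\omega(t)\ge\langle\sigma_tf_\xi-f_\xi,G_j\rangle=\int_0^t\langle\sigma_yf_\xi,g_j\rangle\,dy\ge t\big(a_0B^{-j\alpha/2}-Ct^{\alpha/2}\big).$$
For small $t$, choose $B^{-j}$ comparable to a large multiple of $t$. This gives $\omega(t)\ge ct^{\alpha/2}$. For the remaining $t\le1$, use $\omega(t)\ge ct$, which follows from subadditivity and bounded support.

**Step 2: the prior.** Fix a set $W$ of $n$ consecutive times, and weights $v_k\in[0,1]$ that vanish off $W$. Let $K=B^{j_1}$ be the largest power of $B$ not exceeding $n^{1/3}$. Set $\xi_{jl}=1$ for $j<j_1$, and draw all other signs independently and uniformly.

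For $0\le\tau\le1/2$, let $Q_\tau$ be the law of the process $X_k=\tau v_kX_{k-1}+\varepsilon_k$ with innovation density $f_\xi$, averaged over $\xi$. For $J\ge j_1$, define $\tilde Q_\tau$ in the same way, except that the innovations in $W$ have density $f_\xi^J$.

Divide $[0,1)$ into $K$ equal cells. Label each time $k$ by the cell containing $|\varepsilon_k|$, or by "out" if $|\varepsilon_k|\ge1$. Every random bump integrates to zero within a cell. So in both models the labels $\mathcal L$ are i.i.d. and independent of $\xi$, and each cell has probability of order $1/K$. Let $N_i$ be the number of times labelled $i$, and let $n_i$ be the number of those in $W$.

For $j\ge j_1$, let $\xi^*_{jl}$ be the conditional mean of $\xi_{jl}$ given all innovations and all other signs. Given $\mathcal L$ and the other signs, the innovations have one of two product densities $P_\pm$. Hence, in both models,
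$$E[\xi_{jl}^{*2}\mid\mathcal L]=E\Big[\frac12\int\frac{(P_+-P_-)^2}{P_++P_-}\,\Big|\,\mathcal L\Big]\le E[H^2(P_+,P_-)\mid\mathcal L]\le CKN_iB^{-j(1+\alpha)},\tag{9}$$
where $i$ is the cell containing the bump. By Jensen's inequality, any conditional mean $\bar\xi_{jl}$ based on less information satisfies
$$E\bar\xi_{jl}^2\le CNB^{-j(1+\alpha)}.\tag{10}$$

**Step 3: removing the finest scales.** We claim that
$$\mathrm{TV}(Q_\tau,\tilde Q_\tau)\le C\sqrt{nNB^{-J(1+2\alpha)}}.\tag{11}$$
It suffices to compare the laws of the innovations. Condition on the signs with $j\le J$ and on the innovations outside $W$. These have the same joint law in both models. Now reveal the innovations in $W$ one at a time.

In the truncated model, each has conditional density $f_\xi^J$. In the original model, each has conditional density
$$f_\xi^J(x)+a_0\sum_{j>J}B^{-j\alpha/2}\sum_l\bar\xi_{jl}\,w(B^j|x|-l),$$
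where $\bar\xi_{jl}$ is the current posterior mean. By (10), level $j$ of this sum has expected squared $L^2$ norm at most $CNB^{-j(1+2\alpha)}$. Since $f^J_\xi\ge1/10$ on $[-1,1]$, Minkowski's inequality bounds the expected $\chi^2$ divergence at each step by $CNB^{-J(1+2\alpha)}$. The chain rule for relative entropy and Pinsker's inequality give (11).

**Step 4: the mixture score is a martingale.** Let $\mathsf m$ be the joint density of the innovations in the truncated model. It is compactly supported, and it is $C^1$ in the coordinates in $W$. The data have density $\mathsf m\big((x_k-\tau v_kx_{k-1})_k\big)$. So for every event $\mathcal E$,
$$\frac d{d\tau}\tilde Q_\tau(\mathcal E)=E_\tau[S1_{\mathcal E}],\qquad S=-\sum_{k\in W}v_kX_{k-1}\zeta_k,\qquad\zeta_k=\partial_k\log\mathsf m(\varepsilon).\tag{12}$$

The function $\mathsf m$ is even in each coordinate. Given all the $|\varepsilon_j|$, the signs of the innovations are therefore independent and uniform, and $\zeta_k$ is a constant times $\operatorname{sign}\varepsilon_k$. Moreover, $X_{k-1}$ is bounded and depends only on earlier signs. So, conditionally, $S$ is a martingale with increments bounded by $C|\zeta_k|$. With $V=\sum_{k\in W}\zeta_k^2$, orthogonality and Azuma's inequality give
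$$E_\tau S^2\le C\,EV,\qquad P_\tau\big(|S|>C\sqrt{V\log N}\big)\le1/N.\tag{13}$$
The law of $V$ does not depend on $\tau$.

**Step 5: moments of $\zeta_k$.** We have $\zeta_k=\bar f_k'(\varepsilon_k)/\bar f_k(\varepsilon_k)$, where $\bar f_k=E[f_\xi^J\mid\varepsilon_{-k}]$ and $\varepsilon_{-k}$ denotes all innovations except $\varepsilon_k$. The times labelled "out" contribute at most $Cn$ to $EV$, because $f_{\rm base}$ has finite Fisher information.

If $k\in W$ has label $i$, then
$$|\zeta_k|\le C\sum_{j\le J}B^{j(1-\alpha/2)}\,\big|\bar\xi_{j,\lfloor B^j|\varepsilon_k|\rfloor}\big|,\qquad\bar\xi_{jl}=E[\xi_{jl}\mid\varepsilon_{-k}]=E[\xi_{jl}\mid\varepsilon_{-k},\mathcal L].$$
Given $\varepsilon_{-k}$ and $\mathcal L$, the density of $|\varepsilon_k|$ on its cell is at most $CK$. For $j\ge j_1$, that cell contains $B^j/K$ bumps of level $j$. Using (9) and $|\bar\xi_{jl}|\le1$, we get for $q\ge2$
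$$E\Big[\big|\bar\xi_{j,\lfloor B^j|\varepsilon_k|\rfloor}\big|^q\,\Big|\,\mathcal L\Big]\le C\Big(1+\frac{KN_i}N\Big)\min\big(1,NB^{-j(1+\alpha)}\big).$$
This also holds for $j<j_1$, where the minimum equals one. By Minkowski's inequality,
$$E[|\zeta_k|^q\mid\mathcal L]\le C\Big(1+\frac{KN_i}N\Big)\Sigma_q^q,\qquad\Sigma_q=\sum_{j\le J}B^{j(1-\alpha/2)}\min\big(1,NB^{-j(1+\alpha)}\big)^{1/q}.\tag{14}$$
In particular $EV\le Cn\Sigma_2^2$. Combining this with (11)–(13),
$$\mathrm{TV}(Q_0,Q_\tau)\le C\sqrt{nNB^{-J(1+2\alpha)}}+C\tau\sqrt n\,\Sigma_2.\tag{15}$$

**Proof of Theorem 3(c).** For $\alpha\le1/2$ we have $\Sigma_2\le(J+1)\sqrt N\,B^{J(1/2-\alpha)}$. Take $v_k=\varphi_0(k/N)$, $\tau=\tau_n$ and $B^{-J}\asymp\tau$. Choose $n$ so that $\tau$ is a small multiple of $(N\log N)^{-2\beta/((1+2\alpha)\beta+1)}$. Since $\beta>1$, we have $n\to\infty$ and $J\ge j_1$. Then (15) is at most
$$CN(\log N)\,\tau^{(1+2\alpha+1/\beta)/2}\le\tfrac12.$$
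Le Cam's two-point argument gives the claim. ∎

From now on let $\alpha>1/2$. Choose $q\in(2,4]$ with $(1+\alpha)/q>1-\alpha/2$. The terms of $\Sigma_2$ and $\Sigma_q$ increase geometrically until $B^j\approx N^{1/(1+\alpha)}$, and then decrease geometrically. So, uniformly in $J$,
$$\Sigma_2^2+\Sigma_q^2\le C\mathcal I,\qquad\mathcal I=N^{(2-\alpha)/(1+\alpha)},\qquad N\mathcal I=N^{3/(1+\alpha)}.$$
Take $J$ so large that (11) is at most $1/N$.

**Proof of the lower bound in Theorem 4.** Take $W=\{1,\dots,N\}$, $v_k=1$ and $\tau=c(N\mathcal I)^{-1/2}$. Then (15) is at most $1/2$, and the two-point argument applies. ∎

**Proof of the lower bound in Theorem 3(b).** For a small constant $a$, take
$$n=\Big\lfloor aN\Big(\frac{\log N}{N\mathcal I}\Big)^{1/(2\beta+1)}\Big\rfloor.$$
Then $\tau_n$ has the order of the claimed rate, and $\tau_n^2n\mathcal I\le Ca\log N$. Each of $n$, $K$, $\mathcal I$ and $1/h$ grows like a positive power of $N$. To obtain the logarithm in the rate, we need a tail bound for $V$.

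By Chebyshev's inequality and $K^3\le n$, with probability $1-C/K$ all cells satisfy $N_i\le CN/K$ and $n_i\le Cn/K$. Condition on such labels. Let $V_i$ be the contribution of cell $i$ to $V$. Different cells use independent signs, so $\mathsf m$ factorizes over cells and the $V_i$ are conditionally independent. By (14), each has conditional $L^{q/2}$ norm at most $Cn\mathcal I/K$.

The von Bahr–Esseen inequality [1] states that $E|\sum Y_i|^m\le2\sum E|Y_i|^m$ for independent centered $Y_i$ and $1\le m\le2$. With $m=q/2$ and Markov's inequality, it shows that $\sum_iV_i>Cn\mathcal I$ has conditional probability at most $CK^{1-q/2}$. The contribution of the times labelled "out" exceeds $n\mathcal I$ with probability at most $C/\mathcal I$.

By (13), there is thus a constant $b>0$, independent of $a$, such that
$$P_\tau\big(|S|>C\sqrt{n\mathcal I\log N}\big)\le N^{-2b},\qquad E_\tau S^2\le Cn\mathcal I.$$
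By (12) and Cauchy–Schwarz, $y(\tau)=\tilde Q_\tau(\mathcal E)$ satisfies
$$|y'(\tau)|\le C\sqrt{n\mathcal I\log N}\,\big(y(\tau)+N^{-b}\big).$$
Gronwall's inequality and (11) give, for every event $\mathcal E$,
$$Q_{\tau_n}(\mathcal E)\le N^{C\sqrt a}\big(Q_0(\mathcal E)+N^{-b}+2/N\big).\tag{16}$$

Now fix an estimator $\tilde\theta$. The events $\mathcal E_m=\{\|\tilde\theta-\tau_n\varphi_m\|_\infty<\tau_n/2\}$ are disjoint, and $Q_0$ does not depend on the block. So some $m$ has $Q_0(\mathcal E_m)\le1/\lfloor1/h\rfloor$. Apply (16) to this block, with $v_k=\varphi_m(k/N)$. For small $a$ we get $Q_{\tau_n}(\mathcal E_m)\to0$.

Since $Q_{\tau_n}$ is an average over $\xi$, there is a symmetric density $f_\xi\in\mathcal F_\alpha$ under which the error at $\theta=\tau_n\varphi_m$ is at least $\tau_n/2$ with probability tending to one. ∎
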